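\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{property}[lemma]{Property}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introlem}[introthm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Fou}{{\mathcal F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bpsi}{{\overline{\psi}}}

\begin{document}

\title[Smooth transfer by averaging]
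{Smooth Transfer of Archimedean Kloosterman Integrals\\ by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud and Gourevitch proved that Schwartz functions on $\GL_n(\R)$ and
Schwartz functions on the invertible Hermitian matrices have the same
Kloosterman integrals, up to a transfer factor, and likewise for $\gl_n(\R)$.
We give a short proof of this theorem. It keeps Jacquet's inductive outline, and
replaces the specifically Archimedean machinery by two explicit averages against
a kernel with vanishing moments. The transfer comes out as a continuous linear
operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $N^n$ for the group of unipotent upper triangular $n\times n$ matrices and
$A^n$ for the diagonal torus of $\GL_n(\R)$. Write $H^n(\C)$ for the space of
Hermitian matrices and $S^n(\C)$ for the set of invertible ones. Put
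$\theta(u):=\exp(\ii\sum_k u_{k,k+1})$. The Kloosterman integrals of Schwartz
functions $\Phi\in\Sc(\gl_n(\R))$ and $\Psi\in\Sc(H^n(\C))$ at $a\in A^n$ are
\[
\Omega(\Phi)(a):=\int_{N^n(\R)^2}\Phi(u_1^tau_2)\theta(u_1u_2)\,du_1du_2,
\qquad
\Omega(\Psi)(a):=\int_{N^n(\C)}\Psi(\overline u^tau)\theta(u\overline u)\,du .
\]
The two functions \emph{match} if $\Omega(\Phi)=\gamma\,\Omega(\Psi)$ on $A^n$,
where $\gamma(a):=\prod_{k=1}^{n-1}\sign(a_1\cdots a_k)$.

\begin{introthm}\label{Main}
There are continuous linear maps in both directions
\[
\Sc(\GL_n(\R))\rightleftarrows\Sc(S^n(\C)),\qquad
\Sc(\gl_n(\R))\rightleftarrows\Sc(H^n(\C)),
\]
each of which sends every function to a matching one.
\end{introthm}

The existence of matching functions is the main theorem of Aizenbud and
Gourevitch \cite{AG}. Our purpose is to prove it more simply; the linear
operators are a by-product. Jacquet had earlier treated non-Archimedean fields
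\cite{Jac} and the group $\GL_2(\R)$ \cite{Jac2}. The motivation, a comparison of
relative trace formulas, is explained in \cite{Jac}. For general $n$ we know of
no Archimedean proof other than that of \cite{AG}.

\subsection{A sketch of the proof} $ $

The statement for $\GL_n$ follows from the one for $\gl_n$, which is proved by
induction. Let $H$ be either $\gl_n(\R)$ or $H^n(\C)$. Let $U\subset H$ be the
set where some leading principal minor of size less than $n$ is non-zero. The
induction hypothesis gives a transfer on $\Sc(U)$, and a Gaussian integral shows
that Fourier transform preserves matching. To finish, consider the linear space
$L:=\{x\in H\mid x_{ij}=0\text{ for }i+j\le n\}$, and call two functions
equivalent if they have the same Kloosterman integrals.

\begin{introlem}\label{IntroKey}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Every function in $\Sc(H-L)$ is equivalent to a function in $\Sc(U)$.
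\item[(ii)] Every function in $\Sc(H)$ is equivalent to a sum $f_1+f_2$, where
$f_1$ and the Fourier transform of $f_2$ lie in $\Sc(H-L)$.
\end{enumerate}
\end{introlem}

\subsection{How the Archimedean difficulties are avoided} $ $

To lie in $\Sc(U)$, a function must vanish to infinite order outside $U$. In
\cite{AG} this is achieved one order at a time, by two results of Borel type. The
first is a theorem on coinvariants, proved with stratifications and Nash families
of groups and torsors. The second is a dual uncertainty principle. They are
combined with the classification of relevant orbits, and the induction is run in
the category of nuclear Fr\'echet spaces.

We use none of these tools, because averaging removes all the derivatives at once.
Take $\phi\in\Sc(\R)$ of integral $1$ such that $\phi(t)e^{\ii t}$ is orthogonal
to all polynomials. Let $u_t$ be a one-parameter subgroup of the unipotent group
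that acts on $H$, and suppose that the character takes the value $e^{\ii t}$ at
$u_t$. Then $f$ is equivalent to
\[
x\mapsto\int\phi(t)e^{\ii t}f(x^{u_t})\,dt,
\]
where $x^u$ denotes the action. At a fixed point of the subgroup, each
$x$-derivative of $f(x^{u_t})$ is a polynomial in $t$. So the average vanishes
there to infinite order. Part (ii) of Lemma \ref{IntroKey} is this observation
after a partial Fourier transform. Part (i) is the same observation with a
subgroup that depends on the point.

\subsection{Ideas taken from earlier work} $ $

The outline (induction through intermediate integrals, then Fourier transform) is
Jacquet's \cite{Jac}, and is also that of \cite{AG}. Theorem \ref{FouThm} is his
as well. Our proof of it is the $(n-1,1)$ case of his partial inversion formula,
cf.\ \cite[\S4]{AG}, arranged so that the full inversion formula and its domain of
definition are not needed. The passage from $\gl_n$ to $\GL_n$ through the graph
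of the determinant is suggested in a remark in \cite[\S3.3]{AG}. The space $L$ and
its orthogonal complement occur, for another purpose, in \cite[\S6.1]{AG}. Our
averages imitate the usual $p$-adic averages over compact open subgroups, and
kernels with vanishing moments are familiar from Stein's extension operator
\cite[Chapter VI]{St}. The new part of the argument is \S\ref{SecKey}.

\subsection{Contents of the paper} $ $

Section \ref{SecPrel} recalls the analysis that we need. Section \ref{SecMain}
states three ingredients and derives Theorem \ref{Main} from them. The first is
proved on the spot, and the other two in \S\ref{SecFou} and \S\ref{SecKey}.

\section{Preliminaries}\label{SecPrel}

\subsection{General notation}

\begin{itemize}
\item $D$ is $\C$ with complex conjugation, or $\R\oplus\R$ with the involution
that exchanges the summands. We write $z\mapsto\overline z$ for the involution,
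$\tr z:=z+\overline z\in\R$, and $x^*:=\overline x^t$ for a matrix $x$ over $D$.
\item $\psi$ is one of the two characters $\psi(t)=e^{\pm\ii t}$ of $\R$.
\item For $D=\R\oplus\R$ put $\eta:=1$ and $\kappa:=1$. For $D=\C$ put
$\eta:=\sign$ and $\kappa:=\pm\ii$, with the same sign as in $\psi$.
\item $\R$ and $D$ carry the measures that are self-dual for $\psi(st)$ and
$\psi(\tr(\overline zz'))$. Spaces of matrices carry the product measure in their
independent entries. Another normalization would only rescale the maps in Theorem
\ref{Main}.
\item A smooth function is \emph{flat} on a set if its derivatives of all orders
$\ge0$ vanish there.
\end{itemize}

\subsection{Schwartz functions} $ $

We only need Zariski open subsets $W=\{p\ne0\}$ of real vector spaces $V$, where
$p$ is a real polynomial. For these, the Schwartz space $\Sc(W)$ of \cite{AGSc} is
the space of smooth functions on $W$ for which all the seminorms
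\[
\sup_{x\in W}\|x\|^r|\partial^\alpha f(x)|,\qquad \|x\|:=1+|x|+|p(x)|^{-1},
\]
are finite. It does not depend on the choice of $p$.

\begin{property}[{\cite[Theorem 5.4.3]{AGSc}}]\label{pFlat}
Extension by zero identifies $\Sc(W)$ with the closed subspace of $\Sc(V)$ of
functions that are flat on $V-W$.
\end{property}

This amounts to Taylor's formula and the \L ojasiewicz inequality for $p$. We use
without comment that the following operations act continuously on Schwartz spaces:
algebraic changes of variables; restriction to a closed algebraic submanifold;
multiplication by $\sign p$, by a real $q\in\R[x,1/p]$ or by $\psi(q)$; and
integration or Fourier transform along a factor that is a vector space.

\begin{property}\label{pPart}
If $W\subset W_1\cup\dots\cup W_r$, then every $f\in\Sc(W)$ is a sum of functions
$f_j\in\Sc(W_j)$ that depend linearly and continuously on $f$.
\end{property}

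\begin{proof}
Let $W_j=\{p_j\ne0\}$ and $q:=\sum p_j^2$, so that $f\in\Sc(\{q\neq0\})$. Take a
smooth $\beta\ge0$ on $\R$ that vanishes near $0$ and equals $1$ on $[1/r,1]$. Put
$f_j:=f\beta(p_j^2/q)/\sum_l\beta(p_l^2/q)$. The denominator is at least $1$, and
$p_j^{-2}\le Cq^{-1}$ wherever $f_j\neq0$.
\end{proof}

\begin{property}\label{pParam}
A continuous linear map $T:\Sc(W)\to\Sc(W')$, applied in the first variable,
defines a continuous linear map $\Sc(W\times Y)\to\Sc(W'\times Y)$.
\end{property}

\begin{proof}
An element of $\Sc(W\times Y)$ is the same as a smooth map $F:Y\to\Sc(W)$ such
that each $\|y\|^r\partial^\alpha F(y)$ is bounded in each seminorm of $\Sc(W)$.
These bounds define the topology, and those of $T\circ F$ are controlled by those
of $F$.
\end{proof}

\subsection{The Weil formula}

\begin{lemma}\label{Weil}
Let $M$ be an invertible Hermitian $m\times m$ matrix over $D$, let $e\in D^m$ and
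let $h\in\Sc(D^m)$. Then
\begin{multline*}
\int\Bigl(\int h(X)\,\psi\bigl((X+Z)^*M(X+Z)\bigr)dX\Bigr)\psi(-\tr(e^*Z))\,dZ\\
=\kappa^m\,\frac{\eta(\det M)}{|\det M|}\,\psi(-e^*M^{-1}e)
\int h(X)\,\psi(\tr(e^*X))\,dX .
\end{multline*}
\end{lemma}

\begin{proof}
The inner integral is the convolution of $h(-X)$ with the tempered distribution
$\psi(Z^*MZ)$. It is Schwartz in $Z$, as one sees by expanding the square. Its
Fourier transform is the product of the two Fourier transforms. That of
$\psi(Z^*MZ)$ is classical \cite[Theorem 7.6.1]{Hor}: at $e$ it equals
$\psi(\pi\sigma/4)|\det M|^{-1}\psi(-e^*M^{-1}e)$, where $\sigma$ is the signature
of the real quadratic form $Z^*MZ$. For $D=\R\oplus\R$ we have $\sigma=0$. For
$D=\C$ we have $\sigma=2m-4q$, where $q$ counts the negative eigenvalues of $M$.
In both cases $\psi(\pi\sigma/4)=\kappa^m\eta(\det M)$.
\end{proof}

\section{Proof of the main result}\label{SecMain}

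\subsection{Notation}\label{SubsecNot} $ $

We drop $n$, $D$ and $\psi$ from the symbols below when they are understood.

\begin{itemize}
\item $H^n(D)$ is the space of $n\times n$ matrices over $D$ with $x^*=x$, and
$S^n(D)$ is the set of invertible ones.
\item $\Delta_k:H\to\R$ is the leading principal minor of size $k$. Put
$O_k:=\{\Delta_k\ne0\}$ and $U:=O_1\cup\dots\cup O_{n-1}$.
\item $N=N^n(D)$ acts on $H$ on the right by $x^u:=u^*xu$. Its Lie algebra is
$\n$, and the stabilizer of $x$ is $N_x$.
\item For a matrix $X$ put $\ell(X):=\sum_k\tr X_{k,k+1}$. Then
$\chi(u):=\psi(\ell(u))$ is a character of $N$, and $\chi(\exp X)=\psi(\ell(X))$
for $X\in\n$.
\item $L_k:=\{x\in H\mid x_{ij}=0\text{ for }i+j\le k\}$ and $L:=L_n$. Note that
$L_1=H$.
\item For $f\in\Sc(H)$ and $a\in A^n$ put
\[
\wO^{n,\psi}(f)(a):=\eta\bigl(\Delta_1(a)\cdots\Delta_{n-1}(a)\bigr)
\int_Nf(a^u)\chi(u)\,du .
\]
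\item $w_n$ is the antidiagonal permutation matrix, and
$\langle x,y\rangle:=\Tr(xw_nyw_n)$ for $x,y\in H$. Put
\[
\Fou^\psi f(y):=\kappa^{-n(n-1)/2}\int_Hf(x)\psi(\langle x,y\rangle)\,dx .
\]
The inverse of $\Fou^\psi$ is $\Fou^\bpsi$.
\end{itemize}

Fix non-zero $a_1,\dots,a_{n-1}$. Gaussian elimination recovers $u$ and $a_n$
polynomially from $a^u$, so $f(a^u)$ is a Schwartz function of
$(u,a_n)\in N\times\R$. This gives the absolute convergence of $\wO$ and justifies
the uses of Fubini's theorem on orbits below.

The first projection identifies $H^n(\R\oplus\R)$ with $\gl_n(\R)$. Under it
$u=(u_2,u_1)$ acts by $x\mapsto u_1^txu_2$. Thus, for $\psi(t)=e^{\ii t}$, matching
means $\wO(\Phi)=\wO(\Psi)$.

From now on $D$ is either of the two algebras and $D'$ is the other. A
\emph{$\psi$-transfer on} a Zariski open set $W\subset H^n(D)$ is a continuous
linear map $T:\Sc(W)\to\Sc(H^n(D'))$ with $\wO^\psi\circ T=\wO^\psi$. Theorem
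\ref{Main} is then contained in the following statement.

\begin{thm}\label{Reform}
For each $n$, $D$ and $\psi$:
\begin{enumerate}
\item[(i)] there is a $\psi$-transfer on $H^n(D)$;
\item[(ii)] there is a $\psi$-transfer on $S^n(D)$ with values in $\Sc(S^n(D'))$.
\end{enumerate}
\end{thm}

\subsection{Main ingredients}

\subsubsection{Intermediate Kloosterman integrals}
Let $0<k<n$. For a $k\times(n-k)$ matrix $X$ over $D$ put
$\nu(X):=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)\in N$. For
$B\in S^k$ and $C\in H^{n-k}$ we have
\begin{equation}\label{eqBlock}
\diag(B,C)^{\nu(X)}=\begin{pmatrix}B&BX\\X^*B&C+X^*BX\end{pmatrix}.
\end{equation}
For $f\in\Sc(H^n)$ define
\[
I_k^\psi f(B,C):=\eta(\det B)^{n-k}\int f\bigl(\diag(B,C)^{\nu(X)}\bigr)
\psi(\tr X_{k,1})\,dX .
\]

\begin{prop}\label{Inter}$ $
\begin{enumerate}
\item[(i)] $\wO^n(f)$ is obtained from $I_kf$ by applying $\wO^k$ in the variable
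$B$ and $\wO^{n-k}$ in the variable $C$, in either order.
\item[(ii)] $I_k$ maps $\Sc(O_k)$ continuously to $\Sc(S^k\times H^{n-k})$, and
this map has a continuous linear right inverse.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $u=\diag(u_1,u_2)\nu(X)$. Then $du=du_1\,du_2\,dX$ and
$\chi(u)=\chi(u_1)\chi(u_2)\psi(\tr X_{k,1})$. The signs agree because
$\Delta_{k+j}(\diag(B,C))=\det B\cdot\Delta_j(C)$ for $0\le j<n-k$.

(ii) By \eqref{eqBlock}, $(B,C,X)$ are algebraic coordinates on $O_k$. This gives
the continuity. Choose a Schwartz function $\rho$ with
$\int\rho(X)\psi(\tr X_{k,1})dX=1$. In these coordinates, a right inverse sends $g$
to $\eta(\det B)^{n-k}g(B,C)\rho(X)$.
\end{proof}

\subsubsection{Compatibility with Fourier transform}

\begin{thm}[Jacquet]\label{FouThm}
Let $f\in\Sc(H^n(D))$ and $f'\in\Sc(H^n(D'))$. If $\wO^\psi(f)=\wO^\psi(f')$, then
$\wO^\bpsi(\Fou^\psi f)=\wO^\bpsi(\Fou^\psi f')$.
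\end{thm}

We prove this in \S\ref{SecFou}.

\subsubsection{Key Lemma}
The precise form of Lemma \ref{IntroKey} is as follows.

\begin{lemma}[Key Lemma]\label{Key}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] There is a continuous linear map $\Sc(H-L)\to\Sc(U)$ that preserves
$\wO^\psi$.
\item[(ii)] There are continuous linear maps $P,Q:\Sc(H)\to\Sc(H-L)$ such that for
all $f$
\[
\wO^\psi(f)=\wO^\psi(Pf+\Fou^\bpsi Qf).
\]
\end{enumerate}
\end{lemma}

We prove this in \S\ref{SecKey}.

\subsection{Proof of Theorem \ref{Reform}} $ $

Step 1. Part (i) implies part (ii) for the same $n$.\\
Let $T$ be a transfer on $H^n(D)$, and fix $\rho\in\Sc(\R)$ with $\rho(0)=1$. For
$f\in\Sc(S^n(D))$ put $f_s(x):=f(x)\rho(s-1/\det x)$. As a function of $(x,s)$ this
lies in $\Sc(S^n(D)\times\R)\subset\Sc(H^n(D)\times\R)$. By Property \ref{pParam},
$(Tf_s)(x)$ is a Schwartz function on $H^n(D')\times\R$. Restrict it to the closed
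submanifold $s\det x=1$. This gives $f'\in\Sc(S^n(D'))$, depending linearly and
continuously on $f$. The determinant is constant on orbits, so for $s=1/\det a$ we
get
\[
\wO(f')(a)=\wO(Tf_s)(a)=\wO(f_s)(a)=\wO(f)(a).
\]

We now prove (i) by induction, for both characters $\psi$ together. For $n=1$ the
identity map of $\Sc(\R)$ is a transfer. Let $n\ge2$.

Step 2. There is a transfer on $O_k$ for $0<k<n$.\\
The induction hypothesis and Step 1 give transfers on $S^k$ and on $H^{n-k}$.
Applying them one variable at a time (Property \ref{pParam}), we get the middle
arrow in
\[
\Sc(O_k(D))\xrightarrow{\;I_k\;}\Sc(S^k(D)\times H^{n-k}(D))\longrightarrow
\Sc(S^k(D')\times H^{n-k}(D'))\longrightarrow\Sc(O_k(D')).
\]
The last arrow is the right inverse of $I_k$. The composition is a transfer by
Proposition \ref{Inter}(i).

Step 3. There is a transfer on $H$.\\
Step 2 and Property \ref{pPart} give a transfer on $U$. By Lemma \ref{Key}(i) there
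is therefore a $\psi$-transfer $R^\psi$ on $H-L$, for each $\psi$. Put
\[
Tf:=R^\psi Pf+\Fou^\bpsi R^\bpsi Qf .
\]
Theorem \ref{FouThm}, applied with $\bpsi$ in place of $\psi$, gives
$\wO^\psi(\Fou^\bpsi R^\bpsi Qf)=\wO^\psi(\Fou^\bpsi Qf)$. Hence
$\wO^\psi(Tf)=\wO^\psi(f)$ by Lemma \ref{Key}(ii). \qed

\section{Proof of the compatibility with Fourier transform}\label{SecFou}

\subsection{Removing one row and one column} $ $

Let $n=m+1\ge2$.

\begin{lemma}\label{OneStep}
For $f\in\Sc(H^n)$ and $s\in\R^\times$ there is $G_s\in\Sc(H^m)$ such that for all
$a\in A^m$
\begin{align}
\wO^{m,\bpsi}(\Fou^\psi G_s)(a)&=\wO^{n,\bpsi}(\Fou^\psi f)(\diag(s,a)),
\label{eqG1}\\
\wO^{m,\psi}(G_s)(a)&=\frac{|\det a|}{|s|^m}\,\psi\Bigl(-\frac1{sa_m}\Bigr)
\int_{\R^\times}\wO^{n,\psi}(f)(\diag(a,b))\,\psi(sb)\,db.\label{eqG2}
\end{align}
\end{lemma}

\begin{proof}
Write $x\in H^n$ as $\left(\begin{smallmatrix}B&v\\v^*&b\end{smallmatrix}\right)$
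with $B\in H^m$. For $Z\in D^m$ put $x[Z]:=Z^*BZ+\tr(Z^*v)+b$. Define
\[
F(B,Z):=\iint f(x)\psi(s\,x[Z])\,dv\,db,\qquad
G_s(B):=\kappa^{-m}\eta(s)^m\int F(B,Z)\psi(-\tr Z_m)\,dZ .
\]
The function $F$ is $\psi(sZ^*BZ)$ times a partial Fourier transform of $f$,
evaluated at $(B,sZ,s)$. So $F\in\Sc(H^m\times D^m)$ and $G_s\in\Sc(H^m)$.

Let $C\in H^m$ and $y:=\diag(s,C)^{\nu(Z^*w_m)}$. By \eqref{eqBlock},
\[
w_nyw_n=\begin{pmatrix}w_mCw_m+sZZ^*&sZ\\sZ^*&s\end{pmatrix},
\qquad\text{so}\qquad
\langle x,y\rangle=\langle B,C\rangle+s\,x[Z].
\]
Thus $\Fou^\psi f(y)=\kappa^{-n(n-1)/2}\int F(B,Z)\psi(\langle B,C\rangle)dB$. The
first entry of the row $Z^*w_m$ is $\overline Z_m$, and $n(n-1)/2=m+m(m-1)/2$.
Integrating against $\eta(s)^m\psi(-\tr Z_m)\,dZ$ we therefore obtain
\[
(I_1^\bpsi\Fou^\psi f)(s,C)=\Fou^\psi G_s(C).
\]
By Proposition \ref{Inter}(i) this gives \eqref{eqG1}.

Now let $B$ be invertible. In the integral defining $F$ substitute
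$x=\diag(B,b)^{\nu(X)}$ with $X\in D^m$. The Jacobian is $|\det B|^2$, and $x[Z]$
becomes $(X+Z)^*B(X+Z)+b$. Hence
\[
F(B,Z)=|\det B|^2\int h(X)\,\psi\bigl((X+Z)^*sB(X+Z)\bigr)dX,\qquad
h(X):=\int f\bigl(\diag(B,b)^{\nu(X)}\bigr)\psi(sb)\,db .
\]
Apply Lemma \ref{Weil} with $M=sB$ and with $e$ the last basis vector. The factors
$\kappa^m$ and $\eta(s)^m$ cancel, and $\eta(\det B)$ is the sign in the definition
of $I_m$. We get
\[
G_s(B)=\frac{|\det B|}{|s|^m}\,\psi\Bigl(-\frac{(B^{-1})_{mm}}s\Bigr)
\int I_m^\psi f(B,b)\,\psi(sb)\,db .
\]
Both $\det B$ and $(B^{-1})_{mm}$ are $N^m$-invariant. So \eqref{eqG2} follows from
Proposition \ref{Inter}(i).
\end{proof}

\subsection{Proof of Theorem \ref{FouThm}} $ $

For $n=1$ the hypothesis says that $f=f'$, and $\Fou^\psi$ does not depend on $D$.
Let $n\ge2$, and let $G_s$ and $G_s'$ be attached to $f$ and $f'$ by Lemma
\ref{OneStep}. By \eqref{eqG2}, $\wO^\psi(G_s)=\wO^\psi(G_s')$. By induction,
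$\wO^\bpsi(\Fou^\psi G_s)=\wO^\bpsi(\Fou^\psi G_s')$ for every $s\neq0$. In view of
\eqref{eqG1}, this is the assertion. \qed

\section{Proof of the Key Lemma}\label{SecKey}

Fix $\phi\in\Sc(\R)$ such that
\begin{equation}\label{eqPhi}
\int\phi(t)\,dt=1,\qquad \int t^j\phi(t)\psi(t)\,dt=0\quad\text{for all }j\ge0 .
\end{equation}
Any $\phi$ whose Fourier transform equals $1$ at $0$ and vanishes near $\pm1$ will
do. Since $(x^u)_{ij}=\sum_{p\le i,\,q\le j}\overline u_{pi}x_{pq}u_{qj}$, we have
\begin{equation}\label{eqFilt}
x^u-x\in L_{k+1}\qquad\text{for }x\in L_k,\ u\in N .
\end{equation}
In particular each $L_k$ is $N$-stable.

\subsection{Proof of part (i)}

\begin{lemma}\label{Aver}
Let $\xi:H\to\n$ be an $\R$-linear map such that $\exp(t\xi(y))\in N_y$ for all
$y\in L_k$ and $t\in\R$. Put $\lambda:=\ell\circ\xi$ and $W:=\{\lambda\ne0\}$. Then
there is a continuous linear map $\Sc(W)\to\Sc(H-L_k)$ that preserves $\wO$.
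\end{lemma}

\begin{proof}
For $y\in W$ put $e_t(y):=\exp(t\xi(y)/\lambda(y))\in N$. This is a polynomial in
$t$, $y$ and $1/\lambda(y)$, and $\chi(e_t(y))=\psi(t)$. We regard $N$ as a vector
space by means of its entries. For $h\in\Sc(N\times W)$ and $j\ge0$ define
\[
J_jh(x):=\int_\R\int_Nt^j\phi(t)\,h\bigl(u\,e_{-t}(x^u),\,x^u\bigr)\chi(u)\,du\,dt,
\]
where the integrand is zero if $x^u\notin W$.

The integrand is Schwartz on $\R\times N\times H$. Indeed, start from
$t^j\phi(t)h(u,y)$ and substitute $u\mapsto ue_{-t}(y)$, which is an algebraic
automorphism of $\R\times N\times W$. Then extend by zero to $\R\times N\times H$,
substitute $y=x^u$, and multiply by $\chi(u)$. Thus $J_j$ maps $\Sc(N\times W)$
continuously to $\Sc(H)$.

Step 1. $J_jh$ vanishes on $L_k$.\\
Fix $x\in L_k$ and $t\in\R$. The set $\{u\in N\mid x^u\in W\}$ is a union of cosets
$N_xu_0$. On such a coset $x^u$ is a constant $y\in L_k$, and
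$v_0:=u_0e_t(y)u_0^{-1}$ lies in $N_x$ because $e_t(y)$ fixes $y$. So the
substitution $u\mapsto ue_t(x^u)$ acts on this coset as the translation
$vu_0\mapsto vv_0u_0$. It does not change $x^u$. It also preserves $du$, as one
sees by integrating first over $N_x$ and then over $N_x\backslash N$; both $N_x$
and $N$ are unimodular. After this substitution the integral splits:
\[
J_jh(x)=\int t^j\phi(t)\psi(t)\,dt\cdot\int_Nh(u,x^u)\chi(u)\,du=0 .
\]

Step 2. $J_jh$ is flat on $L_k$.\\
Differentiate the integrand in a coordinate of $x$, and write $y=x^u$ and
$u'=ue_{-t}(y)$. The chain rule replaces $h(u',y)$ by a sum of first derivatives of
$h$ at $(u',y)$, multiplied by polynomials in $t,u,y,1/\lambda(y)$. Since
$u=u'e_t(y)$, these are also polynomials in $t,u',y,1/\lambda(y)$. Everything
except the powers of $t$ can be absorbed into the Schwartz function. So a first
derivative of $J_jh$ is a finite sum of functions $J_{j'}h'$ with
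$h'\in\Sc(N\times W)$. By iteration the same holds for all derivatives, and they
vanish on $L_k$ by Step 1.

Step 3. The required map.\\
Fix $\rho\in\Sc(N)$ of integral $1$, and send $f\in\Sc(W)$ to
$f^\flat:=J_0(\rho\otimes f)$. By Step 2 and Property \ref{pFlat},
$f^\flat\in\Sc(H-L_k)$. In $\int_Nf^\flat(a^v)\chi(v)dv$ insert the definition of
$J_0$ and replace $v$ by $vu^{-1}$. The result is the absolutely convergent
integral
\[
\int_Nf(a^v)\chi(v)
\Bigl(\int_\R\phi(t)\int_N\rho\bigl(ue_{-t}(a^v)\bigr)\,du\,dt\Bigr)dv .
\]
The expression in parentheses equals $1$. Hence $\wO(f^\flat)=\wO(f)$.
\end{proof}

\begin{lemma}\label{Stab}
Let $i,j\ge1$ with $i+j=k<n$, and let $c\in D$. There is a map $\xi$ as in Lemma
\ref{Aver} for which $\lambda(y)=\tr\bigl(c\,(y_{j,i+1}-y_{j+1,i})\bigr)$.
\end{lemma}

\begin{proof}
Let $K:=cE_{ij}-\overline cE_{ji}$, where the $E_{ij}$ are the matrix units. Then
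$K^*=-K$. Let $\xi(y)$ be the strictly upper triangular part of $Ky$. For
$y\in L_k$, row $j$ of $y$ begins with $i$ zeros and row $i$ begins with $j$ zeros,
so $\xi(y)=Ky$. In that case $\xi(y)^*y+y\xi(y)=y(K^*+K)y=0$, so $\exp(t\xi(y))$
fixes $y$. Finally, for every $y\in H$,
\[
\ell(\xi(y))=\tr(c\,y_{j,i+1})-\tr(\overline c\,y_{i,j+1})
=\tr\bigl(c\,(y_{j,i+1}-y_{j+1,i})\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Key}(i)]
We construct continuous linear maps $\Sc(H-L_k)\to\Sc(U)$ that preserve $\wO$, for
$k=1,\dots,n$ in turn. For $k=1$ the source is zero. Suppose that we have the map
for some $k<n$. Let $W_1,\dots,W_r$ be the sets $\{\lambda\ne0\}$ given by Lemma
\ref{Stab}, for all $i+j=k$ and all $c$ in a basis of $D$. We claim that
\[
H-L_{k+1}\subset(H-L_k)\cup O_k\cup W_1\cup\dots\cup W_r .
\]
Indeed, let $y\in L_k$ lie in no $W_l$. Then the entries
$y_{1,k},y_{2,k-1},\dots,y_{k,1}$ have a common value $z$. It is real because
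$y_{k,1}=\overline y_{1,k}$, and $\Delta_k(y)=\pm z^k$. So $y\in O_k$ if $z\neq0$,
and $y\in L_{k+1}$ if $z=0$.

Decompose $f\in\Sc(H-L_{k+1})$ along this cover by Property \ref{pPart}. The term
in $\Sc(O_k)$ already lies in $\Sc(U)$. Lemma \ref{Aver} moves the terms in
$\Sc(W_l)$ to $\Sc(H-L_k)$, and there the map for $k$ applies.
\end{proof}

\subsection{Proof of part (ii)} $ $

Write $H=H_-\oplus H_0\oplus H_+$, where the summands consist of the matrices
supported on $i+j<n+1$, on $i+j=n+1$ and on $i+j>n+1$. Thus $L=H_0\oplus H_+$ and
$L_{n+1}=H_+$. Since $\langle x,y\rangle=\sum x_{ij}y_{n+1-j,n+1-i}$, we have
\begin{equation}\label{eqPair}
\langle x,y\rangle=\langle x_-,y_+\rangle+\langle x_0,y_0\rangle
+\langle x_+,y_-\rangle .
\end{equation}
Let $u_t:=1+\frac t2E_{12}$, so that $\chi(u_t)=\psi(t)$. For $f\in\Sc(H)$ put
\[
f^\sharp(x):=\int\phi(t)\psi(t)f(x^{u_t})\,dt,\qquad
g(x_-,x_0,y_-):=\int_{H_+}f^\sharp(x_-+x_0+v)\,\psi(\langle v,y_-\rangle)\,dv .
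\]
Then $f^\sharp\in\Sc(H)$ and $g\in\Sc(H_-\times H_0\times H_-)$. The substitution
$u\mapsto uu_{-t}$ in the Kloosterman integral shows that $\wO(f^\sharp)=\wO(f)$.

We claim that $g$ is flat on $\{x_-=y_-=0\}$. By the chain rule, any derivative of
$g$ at $(0,x_0,0)$ is a finite sum of integrals
\[
\int\phi(t)\psi(t)
\Bigl(\int_{H_+}q(t,v)\,(\partial^\alpha f)\bigl((x_0+v)^{u_t}\bigr)\,dv\Bigr)dt
\]
with polynomials $q$. By \eqref{eqFilt}, $u_t$ preserves the affine space $x_0+H_+$
and acts on it with Jacobian $1$. So the inner integral equals
\[
\int_{H_+}q\bigl(t,(x_0+v)^{u_{-t}}-x_0\bigr)\,(\partial^\alpha f)(x_0+v)\,dv .
\]
This is a polynomial in $t$, and the claim follows from \eqref{eqPhi}.

By Properties \ref{pFlat} and \ref{pPart} we can write $g=g_1+g_2$, with
$g_1\in\Sc(\{x_-\ne0\})$ and $g_2\in\Sc(\{y_-\ne0\})$. Inverting the Fourier
transform in the last variable gives $f^\sharp=f_1+f_2$. This does not involve
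$x_-$, so $f_1\in\Sc(H-L)$. By \eqref{eqPair}, $\Fou^\psi f_2$ is a constant times
the Fourier transform of $g_2$ in $(x_-,x_0)$. This does not involve $y_-$, so
$\Fou^\psi f_2\in\Sc(H-L)$. All the steps are linear and continuous in $f$, and we
take $Pf:=f_1$ and $Qf:=\Fou^\psi f_2$. \qed

\end{document}
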